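\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\ld{\mathcal L}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Best constants in gradient estimates]{The best constants in the gradient estimates\\ for uniformly elliptic PDE with large coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a bounded factor, the best constants in the $L^\infty$, Lipschitz and $C^{1,\alpha}$ estimates for the Dirichlet problem for divergence form elliptic equations, as functions of the $L^q$ norms of the drift and of the zero-order coefficient. We do so in every $C^{1,\alpha}$ domain if $n<q<\infty$, and in balls if $q=\infty$. The exponential rate is the sharp Morrey constant of the domain, and the H\"older norm of the leading coefficients does not enter the exponential. In the plane we find the exact logarithmic correction. For $q=\infty$ and general domains the rate is the inradius, and the remaining factor is polynomial for symmetric matrices but not in general. These results sharpen recent estimates of Sirakov and Souplet.
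\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain of class $C^{1,\bar\alpha}$. This paper is about the Dirichlet problem
\begin{equation}\label{eq}
-\ld u=f,\quad u\in H^1_0(\Omega),\qquad \ld u:=\dv(A\nabla u+b_1u)+b_2\cdot\nabla u+cu,
\end{equation}
under the hypotheses
\begin{gather}
A\zeta\cdot\zeta\ge|\zeta|^2\ \ (\zeta\in\R^n),\qquad |A|\le\Lambda,\qquad \dv b_1+c\le0\ \text{ in }\mathcal D'(\Omega),\label{h1}\\
A,b_1\in C^\alpha(\Omega),\quad b_2,c,f\in L^q(\Omega),\quad n<q\le\infty,\quad 0<\alpha<\min\{\bar\alpha,1-n/q\}.\label{h2}
\end{gather}
The matrix $A$ need not be symmetric. Its lower ellipticity constant has been made equal to $1$ by dividing the equation. We write $b=b_1+b_2$, $d=\mathrm{dist}(\cdot,\partial\Omega)$, and $\|h\|_{q,s}=\sup_x\|h\|_{L^q(\Omega\cap B_s(x))}$.

It is classical that \eqref{eq} has a unique solution, which lies in $C^{1,\alpha}(\overline\Omega)$ \cite{GT,Mo}. Following work of Le Balc'h \cite{LeB} on $\Delta+b\cdot\nabla+c$ with bounded coefficients, Sirakov and Souplet made the corresponding estimate quantitative.

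\smallskip
\noindent{\bf Theorem A} (\cite[Theorem 2.1]{SS}). {\it If $\Omega=B_R$, then
$$\Big\|\frac ud\Big\|_\infty+\frac{\|\nabla u\|_\infty}{1+M_1R}+\frac{R^\alpha[\nabla u]_\alpha}{(1+M_1R)^{1+\alpha}}\le Ce^{CM_0R}R^{1-n/q}\|f\|_q .$$
Here $M_0=[A]_\alpha^{1/\alpha}+\max\{\|b\|_{q,1},\|b\|_{q,1}^{1/(1-n/q)}\}$, and $M_1$ is a similar quantity that involves $A$, $b_1$, $b_2$ and $c$.}
\smallskip

In a general domain their exponent is $C(M_*+r_\Omega^{-1})D$, where $D$ is the geodesic diameter, $r_\Omega$ measures the smoothness of $\partial\Omega$, and $M_*$ is a scale-invariant version of $M_0$. The examples in \cite{SS} show that an exponential of the drift is needed. However, they have a different constant in the exponent, so the upper and lower bounds are exponentially far apart. For $n=2$ there is also a logarithmic gap in the dependence on $c$. Our goals are:
\begin{itemize}
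\item[(a)] to find the exact exponent, in an arbitrary domain;
\item[(b)] to find the exact order of the factor in front of the exponential;
\item[(c)] to remove $[A]_\alpha$, $r_\Omega$ and $D$ from the exponent.
\end{itemize}

Some information on (a) and (c) comes from symmetrization \cite{Ta,ALT,MT}; see also \cite{Sak}, and \cite{HNR} for eigenvalues. That method bounds $\|u\|_\infty$ with no smoothness of $A$, by comparison with a radial problem in the ball of the same volume. We claim no novelty for the bound on $\|u\|_\infty$ in a ball. In other domains, the exponent obtained in this way is too large. For the Laplacian with a bounded drift, Hamel, Rossi and Russ \cite{HRR} showed that the large drift limit is governed by the distance to the boundary. We know of no counterpart for $q<\infty$ or for the operators in \eqref{eq}.

Our main tool is an integral inequality for $\log(\max u-u+\delta)$, in which a weight and a vector field are free to be chosen. It comes from Moser's logarithmic test function \cite{Mos}, and is modelled on the Donsker--Varadhan formula \cite{DV} and on Thomson's principle for flows. We take as vector field the flux of the Green function of the $q$-Laplacian. This loses only a bounded factor, and leaves a deficit term. The deficit shows that a nearly extremal drift can trap the solution near one point only, and cannot concentrate below a certain scale. These two facts give the exact powers.

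\section{Main results}

Let $R$ be the inradius of $\Omega$, and let
$$\mu=\sup\{\|\phi\|_\infty:\ \phi\in W^{1,q}_0(\Omega),\ \|\nabla\phi\|_q\le1\}\quad(q<\infty),\qquad \mu=R\quad(q=\infty)$$
be the best constant in Morrey's inequality. Set
$$\theta=\frac{q-n}{q-1}\quad(\theta=1\text{ if }q=\infty),\qquad \gamma=\frac1{2-n/q}.$$
For a ball, $\mu=|S^{n-1}|^{-1/q}\theta^{-1/q'}R^{1-n/q}$. We measure the coefficients by any numbers $K,L$ such that
$$K\ge\max\{1,\mu\|b\|_q\},\qquad \|c\|_{q,1/L}\le L^{2-n/q};$$
for instance, $L=\|c\|_q^\gamma$ is admissible. We further set
\begin{gather*}
N=R^{-1}K^{1/\theta},\qquad H=[A]_\alpha^{1/\alpha},\qquad P=[b_1]_\alpha^{1/(1+\alpha)},\qquad T=N+H+P,\\
\ell=\begin{cases}\log(e+L/T),&n=2,\\ 1,&n\ge3,\end{cases}
\qquad E_p=R^{2-\frac np}\,K^{-1-\frac n{\theta p'}}\,e^{K},\qquad E=E_q .
\end{gather*}
Unless stated otherwise, $C$ and $c_0$ are positive constants that depend only on $n,\Lambda,q,\alpha,\bar\alpha$ and on $\Omega$ up to dilations.

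\subsection{Gradient estimates}

\begin{thm}\label{main}
Assume \eqref{h1}--\eqref{h2}. If $q=\infty$, assume also that $\Omega$ is a ball. Then the solution of \eqref{eq} satisfies
\begin{align}
\|u\|_\infty&\le C\,E_p\|f\|_p\qquad(q\le p\le\infty),\label{e0}\\
\|u/d\|_\infty&\le C\,(N+H)\,E\|f\|_q,\label{e1}\\
\|\nabla u\|_\infty&\le C\,\big(T+L\ell^{\gamma-1}\big)\,E\|f\|_q,\label{e2}\\
[\nabla u]_\alpha&\le C\,\big(T^{1+\alpha}+L^{1+\alpha}\ell^{(1+\alpha)\gamma-1}\big)\,E\|f\|_q.\label{e3}
\end{align}
\end{thm}

All four bounds are attained at once, in every domain and for all values of $K$ and $L$.

\begin{thm}\label{opt}
Let $n<q\le\infty$, $K\ge1$, $L\ge0$, and let $\Omega$ be any bounded $C^{1,\bar\alpha}$ domain. There exist $b$, $c\le0$ and $f\not\equiv0$, with $\mu\|b\|_q\le K$ and $\|c\|_q\le L^{2-n/q}$, such that for $\ld=\Delta+b\cdot\nabla+c$ the inequalities \eqref{e0}--\eqref{e3} hold with $\le C$ replaced by $\ge c_0$. In \eqref{e1} the left side may be replaced by $\|\nabla u\|_{L^\infty(\partial\Omega)}$.
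\end{thm}

\begin{rem}
In a ball one can take $K\le C(1+M_0R)$ and $H+P+L\le C(M_1+R^{-1})$, so Theorem \ref{main} contains Theorem A. Consider for example $\Delta+b\cdot\nabla+c$ in $B_1$, with $\|b\|_\infty\le K$ and $-L^2\le c\le0$. The best constant in $\|\nabla u\|_\infty\le\mathcal C\|f\|_\infty$ is then comparable to
$$\frac{(K+L)e^K}{K^{n+1}}\quad(n\ge3),\qquad\qquad \Big(K+\frac L{\sqrt{\log(e+L/K)}}\Big)\frac{e^K}{K^3}\quad(n=2).$$
For fixed $K$, the planar rate $L/\sqrt{\log L}$ lies strictly between the upper bound $L$ and the lower bound $L/\log L$ of \cite[Theorem 2.1 and Proposition 2.5]{SS}.
\end{rem}

\begin{rem}\label{remH}
Theorems \ref{main} and \ref{opt} determine the best constants whenever $H+P\le N$. For larger $H$, the linear dependence in \eqref{e2} cannot be replaced by a smaller power that is independent of $\Lambda$ (see Section \ref{secopt}). We do not determine the exact power of $H$ for a fixed $\Lambda$.
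\end{rem}

\subsection{Bounded drifts and uniformity in the domain}

The restriction to balls for $q=\infty$ cannot be dropped from Theorem \ref{main}. The exponential rate remains the same in general, but the second term in the exponent depends on the symmetry of $A$.

\begin{thm}\label{bdd}
Assume \eqref{h1}--\eqref{h2} with $q=\infty$, so that $K\ge\max\{1,R\|b\|_\infty\}$.

(i) In any bounded $C^{1,\bar\alpha}$ domain, \eqref{e0}--\eqref{e3} hold with $E$ replaced by
$$R^2K^Ce^K\ \text{ if $A$ is symmetric},\qquad R^2e^{K+CK^{1/3}}\ \text{ in general}.$$

(ii) Let $f=1$, $b_1=0$, $c=0$, and let $K$ be large. In $\{1<|x|<3\}$ with $A=I$, there is a drift for which $\|u\|_\infty\ge c_0K^{-2}e^K$. In the ellipse $\{x_1^2+x_2^2/4<1\}$, there are a drift and a smooth matrix $A$, with $\Lambda$ an absolute constant and $|\nabla A|\le CK^{1/3}$, for which $\|u\|_\infty\ge e^{K+c_0K^{1/3}}$.
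\end{thm}

We do not determine the power $K^C$ for each individual domain. Our next estimate has constants that are independent of the domain. Let $r_\Omega\le R$ be such that, within distance $2r_\Omega$ of any boundary point, $\Omega$ is in suitable coordinates the epigraph of a function $\varphi$ with $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $r_\Omega^{\bar\alpha}[\nabla\varphi]_{\bar\alpha}\le1$. A fixed multiple of the radius used in \cite{SS} has this property.

\begin{prop}\label{unif}
Assume \eqref{h1}--\eqref{h2}. Set $k=R^{1-n/q}\|b\|_{q,R}$ and $M=R^{-1}+H+P+L$. With $C$ independent of $\Omega$,
$$\|u\|_\infty+\frac{\|u/d\|_\infty}{R^{-1}+H}+\frac{\|\nabla u\|_\infty}{M}+\frac{[\nabla u]_\alpha}{M^{1+\alpha}}\le\Big(\frac{2R}{r_\Omega}\Big)^Ce^{Ck}R^{2-n/q}\|f\|_{q,R}.$$
\end{prop}

In contrast with \cite[Theorems 4.1--4.2]{SS}, the diameter has disappeared, and $H$ and $r_\Omega$ enter polynomially.

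\subsection{The first eigenvalue}

\begin{cor}\label{eig}
Let $\Omega$ and $q$ be as in Theorem \ref{main}, and let $K\ge1$. The infimum of $\lambda_1(-\ld,\Omega)$ over all operators satisfying \eqref{h1}--\eqref{h2} and $\mu\|b\|_q\le K$ lies between two constant multiples of $R^{-2}K^{1+n/\theta}e^{-K}$.
\end{cor}

Section \ref{secaux} contains the logarithmic inequality and other tools. The upper bounds are proved in Section \ref{secup} and the lower bounds in Section \ref{secopt}. The appendix treats the Green function of the $q$-Laplacian.

\section{Notation and auxiliary results}\label{secaux}

All our statements are invariant under dilations, so from now on $R=1$. We write $[\nabla u]_0=\|\nabla u\|_\infty$, and $h_B=\fint_Bh$ for averages. We use the identities
\begin{equation}\label{ids}
N^\theta=K,\quad N^{q-n}=K^{q-1},\quad (q-1)(1-\theta)=n-1,\quad (q-2)(1-\theta)=n-2+\theta,
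\end{equation}
the last three for finite $q$.

\subsection{Standard estimates}

Let $\ld_0u=\dv(A\nabla u)+b\cdot\nabla u$, so that $\ld u=\ld_0u+(\dv b_1+c)u$. As observed in \cite{SS}, the maximum principle gives
\begin{equation}\label{red}
|u|\le\bar u,\qquad\text{where }\ \bar u\in H^1_0(\Omega),\quad-\ld_0\bar u=|f|.
\end{equation}
We shall use the weak Harnack inequality \cite[Theorem 8.18]{GT}, \cite{Tr}. If $v\ge0$ and $\ld_0v\le g$ in $B_{4s}$, and $s^{1-n/q}\|b\|_{L^q(B_{4s})}\le C$, then
\begin{equation}\label{wh}
\fint_{B_{2s}}v\le C\Big(\inf_{B_s}v+s^{2-n/q}\|g\|_{L^q(B_{4s})}\Big).
\end{equation}
For solutions, the left side may be replaced by $\sup_{B_s}v$. The next lemma is a variant of the rescaling argument in \cite[Theorem 4.3]{SS}.

\begin{lem}\label{loc}
Let $s\le r_\Omega$ satisfy $s(H+P+L)\le1$ and $s^{1-n/q}\|b\|_{q,s}\le1$. Let $x_0\in\overline\Omega$ and $\nu\in\{0,\alpha\}$. With $C$ independent of $\Omega$, the solution of \eqref{eq} satisfies
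$$s^{1+\nu}[\nabla u]_{\nu,\Omega\cap B_{s/2}(x_0)}\le C\Big(\sup_{\Omega\cap B_s(x_0)}|u|+s^{2-n/q}\|f\|_{q,s}\Big).$$
If $B_s(x_0)\subset\Omega$ and $k\in\R$, the supremum may be replaced by
$$\fint_{B_s(x_0)}|u-k|+|k|\big((sP)^{1+\alpha}+(sL)^{2-n/q}\big).$$
\end{lem}

\begin{proof}
The operator is unchanged if $b_1,b_2$ are replaced by $\tilde b_1=b_1-b_1(x_0)$ and $b-\tilde b_1$. After we dilate $B_s(x_0)$ to a unit ball, these coefficients and the boundary have bounded norms. The local $C^{1,\alpha}$ estimates \cite[\S8.11]{GT}, \cite[\S5.5]{Mo} then apply. For the last claim, use the interior estimate, with the $L^1$ norm on the right, for $-\ld(u-k)=f+kc+k\dv\tilde b_1$.
\end{proof}

\subsection{A logarithmic inequality}

In this subsection, $u\in H^1_0(\Omega)$ solves $-\ld_0u=f$, where $0\le f\in L^q$ and $f\not\equiv0$. Thus $u\ge0$ is continuous. We extend $u,b,f$ by zero and $A$ by $I$. For $\delta>0$ we set
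$$U=\max u,\qquad v=1+\frac{U-u}\delta,\qquad w=\log v,\qquad W=\log\Big(1+\frac U\delta\Big).$$
Then $0\le w\le W$, and $w=W$ outside $\Omega$. Let $S$ be the antisymmetric part of $A$.

\begin{lem}\label{key}
We have $\ld_0v\le f/\delta$ in $\R^n$. Let $\rho\ge0$ satisfy $\sqrt\rho\in H^1(\Omega)\cap L^\infty(\Omega)$. Let $J$ be a vector field that vanishes where $\rho=0$, with $|J|^2/\rho\in L^1(\Omega)$. Then, with integrals over $\Omega$ and $C=C(\Lambda)$,
\begin{gather}
\int\rho|\nabla w|^2\le C\int\Big(|\nabla\sqrt\rho|^2+\rho|b|^2+\frac{\rho f}\delta\Big),\label{cac}\\
\int J\cdot\Big(\nabla w-\frac{\nabla\rho}\rho\Big)\le\frac12\int\Big(\frac{|J|^2}\rho+\rho|b|^2\Big)+C\int|\nabla\sqrt\rho|^2+\int\frac{|J\cdot S\nabla\rho|}\rho+\int\frac{\rho f}\delta.\label{flux}
\end{gather}
\end{lem}

\begin{proof}
Let $0\le\phi\in H^1(\Omega)\cap L^\infty(\Omega)$. Test the equation with $\phi\min\{u/\eps,1\}$, discard the nonnegative term $\eps^{-1}\int_{\{u<\eps\}}\phi A\nabla u\cdot\nabla u$, and let $\eps\to0$. This gives $\int A\nabla u\cdot\nabla\phi\le\int(b\cdot\nabla u+f)\phi$, and hence the first claim. With $\phi=\rho/v$, $\zeta=\nabla w$ and $\xi=\nabla\rho/\rho$, we obtain
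\begin{equation}\label{test}
\int\rho\,\big(A\zeta\cdot(\zeta-\xi)+b\cdot\zeta\big)\le\int\frac{\rho f}\delta .
\end{equation}
Young's inequality now yields \eqref{cac}.

Write $A=I+A_++S$, with $A_+$ symmetric and nonnegative. Set $j=J/\rho$ and $\xi'=\xi-S\xi$. Then
\begin{align*}
A\zeta\cdot(\zeta-\xi)+b\cdot\zeta&\ge\tfrac12|\zeta|^2-\zeta\cdot\xi'-\tfrac12|b|^2-\tfrac14A_+\xi\cdot\xi\\
&=\tfrac12|\zeta-\xi'|^2-\tfrac12|\xi'|^2-\tfrac12|b|^2-\tfrac14A_+\xi\cdot\xi\\
&\ge j\cdot(\zeta-\xi)+j\cdot S\xi-\tfrac12|j|^2-\tfrac12|b|^2-C|\xi|^2 .
\end{align*}
Inserting this in \eqref{test} gives \eqref{flux}.
\end{proof}

\begin{lem}\label{crude}
Suppose that $u(y)=U$ and $s\ge d(y)$, and set $k=s^{1-n/q}\|b\|_{L^q(B_{4s}(y))}$. With $C$ independent of $\Omega$,
$$U\le(2+s/r_\Omega)^Ce^{Ck}s^{2-n/q}\|f\|_{L^q(B_{4s}(y))}.$$
\end{lem}

\begin{proof}
Take any $\delta>s^{2-n/q}\|f\|_{L^q(B_{4s}(y))}$. Let $B$ be a ball of radius $t$ with $2B\subset B_{4s}(y)$. By \eqref{cac} with a cutoff, and Poincar\'e's inequality,
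\begin{equation}\label{bmo}
\fint_B|w-w_B|\le C\big(1+(t/s)^{1-n/q}k\big).
\end{equation}
Let $t_0=s(1+k)^{-1/(1-n/q)}$. Since $v(y)=1$, \eqref{wh} gives $w_{B_{t_0}(y)}\le C$. Let $z\in\partial\Omega$ be nearest to $y$, and let $t_1=\min\{s,r_\Omega\}$. We have $w=W$ on a fixed fraction of $B_{t_1}(z)$, so $W\le w_{B_{t_1}(z)}+C(1+k)$ by \eqref{bmo}.

Now pass from $B_{t_0}(y)$ to $B_{2s}(y)$, and from $B_{t_1}(z)$ to $B_s(z)\subset B_{2s}(y)$, by doubling the radii. Summing \eqref{bmo} along the two chains gives
$$W\le C\big(1+k+\log(s/t_0)+\log(s/t_1)\big).$$
Since $U\le\delta e^W$, the lemma follows.
\end{proof}

\subsection{The Green function of the $q$-Laplacian}

Let $q<\infty$ and $y\in\Omega$. The minimizer $G=G_y\in W^{1,q}_0(\Omega)$ of $\frac1q\int|\nabla\phi|^q-\phi(y)$ satisfies $0\le G\le G(y)$. With $a=a_y=|\nabla G|$, it also satisfies
\begin{equation}\label{green}
\int a^{q-2}\nabla G\cdot\nabla\phi=\phi(y)\qquad\text{for all }\phi\in W^{1,q}_0(\Omega).
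\end{equation}
By H\"older's inequality, $\sup\phi(y)/\|\nabla\phi\|_q=G(y)^{1/q'}$. Hence
\begin{equation}\label{norm}
\int a^q=G(y)\le\mu^{q'}.
\end{equation}
Equality holds for some $y$, because Morrey's embedding is compact. These facts are well known; see \cite{EP,HL}. The following lemma is proved in the appendix.

\begin{lem}\label{G}
Let $d_0>0$. There are $\sigma\in(0,1)$, $s_0\in(0,d_0/4)$ and constants, depending also on $d_0$, such that the following holds whenever $d(y)\ge d_0$.

(i) For $0<t=|x-y|\le s_0$, the function $G$ is smooth, and
$$c_0t^{\theta-1}\le a\le Ct^{\theta-1},\qquad|\nabla a|\le Ca/t,\qquad|\nabla G\wedge\nabla a|\le Ca^2t^{\sigma-1}.$$

(ii) In $\Omega'=\Omega\setminus B_{s_0}(y)$ we have $a\le C$. Moreover $a^{q/2}\in H^1_{loc}(\Omega\setminus\{y\})$, and
$$\int_{\Omega'}d\,|\nabla a^{q/2}|^2+\int_{\Omega'}|\nabla a^{q/2}|\le C.$$
\end{lem}

In particular, $a\le C|x-y|^{\theta-1}$ in all of $\Omega$. Therefore $\int_Ba^q\le Cs^\theta$ for every ball $B$ of radius $s$.

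\section{Proofs of the main estimates}\label{secup}

Replacing $K$ by $\max\{K,K_0\}$ changes our bounds by a constant factor, so we assume that $K$ is large. If $q<\infty$, let $r$ be the largest number in $(0,1/N]$ with $r^{1-n/q}\|b\|_{q,r}\le1$, and set $m=(Nr)^{n-q}\ge1$. When $m>1$, there is a ball $B^*$ of radius $r$ such that
\begin{equation}\label{conc}
\int_{B^*}|b|^q=r^{n-q}=mK^{q-1}.
\end{equation}
In particular $m\le CK$. If $q=\infty$, we set $r=1/N$ and $m=1$.

\subsection{The maximum bound for $q<\infty$}

We prove a stronger form of \eqref{e0}, which gains when the drift concentrates. The proof uses no continuity of $A$.

\begin{prop}\label{sup}
If $n<q<\infty$ and $q\le p\le\infty$, then $\|u\|_\infty\le Ce^{-c_0m}E_p\|f\|_p$.
\end{prop}

\begin{proof}
By \eqref{red} we may assume $\ld=\ld_0$ and $f\ge0$. By the maximum principle, $u$ then attains its maximum on the support of $f$.

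\smallskip
{\it Step 1. Sources near the boundary.} Suppose that $f$ is supported in $\{d\le d_0\}$, where $d_0\le r_\Omega$. Lemma \ref{crude} with $s=d_0$ gives $U\le C\exp(Cd_0^{1-n/q}K)\|f\|_q$. We fix $d_0$ so small that $U\le Ce^{K/4}\|f\|_q$. Since $m\le CK$, this implies the claim for such $f$, provided $c_0$ is small.

\smallskip
{\it Step 2. One small source.} Let $d(y)\ge d_0$, and let $f$ be supported in $B_r(y)$. In this step all balls are centered at $y$. Set
$$\tau=K\mu^{-q'},\qquad\beta=|b|/\tau,\qquad\mathcal D(y)=K\|a_y-\beta\|_q^q .$$
Note that $\int\beta^q\le\mu^{q'}$. We claim that
\begin{equation}\label{one}
U\le r^{\theta+n/q'}\exp\big(K-c_0\mathcal D(y)+Cm^{1/(q-1)}\big)\|f\|_q .
\end{equation}

Take $\delta=r^{2-n/q}\|f\|_q$. As $v=1$ somewhere in $B_r$, \eqref{wh} gives $w_{B_{4r}}\le C$. Choose $C_1$ such that $a\le C_1/2$ in $\Omega'$, and set
$$\omega=C_1(1+Kd)^{-1/2},\qquad\tilde a=\max\{a,\omega\}.$$
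Since $K$ is large, $\tilde a=a$ in $B_{s_0}$, and $\tilde a=\omega$ where $Kd\le3$. We have $\int_\Omega(1+Kd)^{-s}\le C/K$ for each $s>1$. As $q>2$, it follows that
\begin{equation}\label{om}
\int\omega^q\le\frac CK,\qquad\int|\nabla\omega^{q/2}|\le C,\qquad\int\omega^{-2}|\nabla\omega^{q/2}|^2\le CK .
\end{equation}
Let $\eta$ be a cutoff that vanishes in $B_r$ and equals $1$ outside $B_{2r}$. Let $\chi$ be a cutoff that vanishes in $B_{2r}$ and equals $1$ outside $B_{3r}$. Both have gradients bounded by $C/r$. We apply \eqref{flux} with
$$\rho=\tau^{-1}\eta^2\tilde a^{q-2},\qquad J=\chi J_0,\qquad J_0=-a^{q-2}\nabla G .$$
Note that $\rho f=0$.

{\it The left side.} The function $\Phi=w-W-(q-2)\log(\tilde a/C_1)$ vanishes on $\partial\Omega$, so $\chi\Phi\in H^1_0(\Omega\setminus\overline B_r)$. In that set $J_0$ is bounded and divergence free. Hence the left side of \eqref{flux} equals
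$$\int\chi J_0\cdot\nabla\Phi=-\int\Phi\,J_0\cdot\nabla\chi .$$
By \eqref{green} with $\phi=\chi-1$, we have $\int J_0\cdot\nabla\chi=1$. On $B_{3r}\setminus B_{2r}$, Lemma \ref{G}(i) and \eqref{ids} give $|J_0\cdot\nabla\chi|\le Cr^{-n}$ and $(q-2)\log\tilde a=(n-2+\theta)\log(1/r)+O(1)$. Since $w\ge0$ and $w_{B_{4r}}\le C$, the left side is at least
$$W+(n-2+\theta)\log(1/r)-C.$$

{\it The main term.} For $s,t\ge0$ we have
$$s^{q-2}t^2\le\tfrac{q-2}qs^q+\tfrac2qt^q-c_0|s-t|^q .$$
Indeed, the deficit in Young's inequality is homogeneous of degree $q>2$ and vanishes only on $s=t$, to second order. Using \eqref{norm} and \eqref{om}, we get
\begin{align*}
\frac12\int\Big(\frac{|J|^2}\rho+\rho|b|^2\Big)&\le\frac\tau2\int\big(a^q+\tilde a^{q-2}\beta^2\big)\\
&\le\tau\mu^{q'}+C-c_0\tau\|\tilde a-\beta\|_q^q\ \le\ K+C-c_0\mathcal D(y).
\end{align*}

{\it The error terms.} In $B_{s_0}$, with $t=|x-y|$, we have $|\nabla\sqrt\rho|^2\le CK^{-1}t^{-n-\theta}1_{\{t>r\}}$. The integral of this is at most $C(Nr)^{-\theta}=Cm^{1/(q-1)}$. Since $S$ is antisymmetric, we also have there
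$$\frac{|J\cdot S\nabla\rho|}\rho\le Ca^{q-3}|\nabla G\wedge\nabla a|\le Ct^{\sigma-n},$$
which is integrable. In $\Omega'$ we have
$$|\nabla\sqrt\rho|^2\le\frac CK\,\tilde a^{-2}|\nabla\tilde a^{q/2}|^2,\qquad\frac{|J\cdot S\nabla\rho|}\rho\le C|\nabla\tilde a^{q/2}| .$$
Where $\tilde a>\omega$ we have $Kd\ge3$, and so $\tilde a^{-2}\le CKd$. By Lemma \ref{G}(ii) and \eqref{om}, both expressions therefore have bounded integrals over $\Omega'$.

Collecting these estimates and using $U\le\delta e^W$, we obtain \eqref{one}.

\smallskip
{\it Step 3. Two lower bounds for the deficit.} If $d(y),d(y')\ge d_0$, then
\begin{equation}\label{def}
\mathcal D(y)\ge c_0m-C,\qquad\mathcal D(y)+\mathcal D(y')\ge c_0(N|y-y'|)^\theta .
\end{equation}
The first bound is trivial if $m=1$. Otherwise \eqref{conc} gives $K\int_{B^*}\beta^q\ge c_0m$, while $K\int_{B^*}a^q\le CKr^\theta\le C$.

For the second bound, let $t=|y-y'|$. Since $\theta<1$, Lemma \ref{G} provides a small constant $\eps_0$ such that $a_y\ge c_0|x-y|^{\theta-1}\ge2a_{y'}$ in $B_{\eps_0t}(y)$. Hence $\|a_y-a_{y'}\|_q^q\ge c_0t^\theta$, and the triangle inequality concludes.

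\smallskip
{\it Step 4. Summation.} Take a grid of cubes of diameter $r/2$. Let $Q_i$ be those that meet $\{d\ge d_0\}$, and choose $y_i\in Q_i$ with $d(y_i)\ge d_0$. Step 1 applies to the part of $f$ outside $\bigcup Q_i$. Let $u_i$ be the solution with source $f1_{Q_i}$, and let $y_0$ be the point among the $y_i$ at which $\mathcal D$ is smallest. By \eqref{def},
$$\mathcal D(y_i)\ge c_0m+c_0(N|y_i-y_0|)^\theta-C.$$
Now use \eqref{one}, together with $r^\theta\le1/K$ and $1/(q-1)<1$. This gives
$$\|u_i\|_\infty\le CK^{-1}e^{K-c_0m}\,r^{n/p'}e^{-c_0(N|y_i-y_0|)^\theta}\|f\|_{L^p(Q_i)}.$$
Since $r\le1/N$, we have $\sum_ir^ne^{-c_0(N|y_i-y_0|)^\theta}\le CN^{-n}$. H\"older's inequality therefore yields
$$\sum_i\|u_i\|_\infty\le CK^{-1}N^{-n/p'}e^{K-c_0m}\|f\|_p=Ce^{-c_0m}E_p\|f\|_p.\qedhere$$
\end{proof}

\subsection{The maximum bound for $q=\infty$}\label{secinf}

By \eqref{red} we may assume $\ld=\ld_0$, $|b|\le K$ and $0\le f\le1$. First let $\Omega=B_1$. The comparison theorem of \cite{Ta,ALT} states that $\|u\|_\infty$ is at most the maximum of the radial solution $V\in H^1_0(B_1)$ of $-\Delta V=K|\nabla V|+1$. That maximum is
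$$\int_0^1t^{1-n}\int_0^te^{K(t-s)}s^{n-1}\,ds\,dt\le e^{K/2}+CK^{-n}\int_{1/2}^1e^{Kt}dt\le CK^{-n-1}e^K .$$
This proves \eqref{e0}.

Now let $\Omega$ be general, and take $\delta=1$. Choose coordinates $x=(x_1,x')$ such that $u(0)=U$ and $(d(0),0)\in\partial\Omega$. Let $l=d(0)+4/K\le1+4/K$. For $\kappa\in\{1/2,2/3\}$ and $0\le x_1\le l$, set
$$\varrho=K\min\{x_1,l-x_1\},\qquad\omega(x_1)=K^{-1}(1+\varrho)^\kappa,\qquad\chi(x_1)=\min\{1,\varrho\}.$$
Extend $\chi$ by zero. Fix $\phi\in C_c^\infty(\{|x'|<1\})$ with $\int\phi^2=1$, and set
$$\psi=\omega^{1-n}\phi^2(x'/\omega),\qquad J_0=\psi\,(1,\omega'x'/\omega),\qquad J=\chi^2J_0,\qquad\rho=\chi^2\psi/K .$$
Direct computation gives $\int\psi\,dx'=1$, $\dv J_0=0$, and $J_0\cdot\nabla\psi=(1-n)\psi^2\omega'/\omega$. Also $|\omega'|\le1$.

We have $\int J\cdot\nabla w=-\int w\psi(\chi^2)'$. The part of this integral with $x_1<1/K$ is at least $-C$, by \eqref{wh} in a ball of radius $C/K$. On the part with $x_1>l-1/K$ we have $x_1\ge d(0)+3/K$ and $|x'|\le2/K$. For large $K$ such points lie outside the $C^1$ domain $\Omega$, so this part equals $W$. For the other terms in \eqref{flux} we have
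\begin{gather*}
\frac12\int\Big(\frac{|J|^2}\rho+\rho|b|^2\Big)\le Kl+\frac K2\int_0^l\omega'^2,\qquad\int\frac{|J\cdot\nabla\rho|}\rho\le C\log K,\qquad\int\rho f\le C,\\
\int|\nabla\sqrt\rho|^2\le C+\frac CK\int_0^l\omega^{-2},\qquad\int\frac{|J\cdot S\nabla\rho|}\rho\le C\|S\|_\infty\Big(1+\int_0^l\omega^{-1}\Big).
\end{gather*}
Consequently
$$W\le K+C\log K+C\int_1^{K}\big(t^{2\kappa-2}+t^{-2\kappa}+\|S\|_\infty t^{-\kappa}\big)\,dt .$$
If $S=0$, take $\kappa=1/2$ to get $U\le K^Ce^K$. In general, take $\kappa=2/3$ to get $U\le e^{K+CK^{1/3}}$. These are the maximum bounds in Theorem \ref{bdd}(i).

\subsection{The gradient bounds}

\begin{proof}[Proof of Theorems \ref{main} and \ref{bdd}(i)]
In the case of Theorem \ref{bdd}(i), let $E$ denote the quantity given there. Set $X=Ce^{-c_0m}E\|f\|_q$, with constants chosen so that $X\ge\|\bar u\|_\infty$ and $X\ge\|f\|_q$. Let $T_r=r^{-1}+H+P$, so that $T\le T_r\le m^CT$. Apply Lemma \ref{loc} to $u$, and also to $\bar u$, for which $P=L=0$. This gives
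\begin{equation}\label{first}
|u|\le\bar u\le C(r^{-1}+H)Xd,\qquad[\nabla u]_\nu\le C(T_r+L)^{1+\nu}X\quad(\nu=0,\alpha).
\end{equation}
The factor $e^{-c_0m}$ absorbs every power of $m$. This proves \eqref{e1}, and it proves \eqref{e2}--\eqref{e3} for $n\ge3$.

Let $n=2$. Since $\ell\le Cm\log(e+L/T_r)$, it suffices to prove \eqref{e2}--\eqref{e3} with $T_r$ in place of $T$, also in $\ell$, and with $X$ in place of $E\|f\|_q$. By \eqref{first} we may assume that $L/T_r$ is large, and by linearity that $f\ge0$.

We pass to $u(x/T_r)/X$ and keep the same letters for the rescaled objects. Then $L$ is large, $r_\Omega\ge1$, and $H,P,\|b\|_{q,1},\|f\|_q\le1$. Moreover
$$0\le u\le\min\{1,Cd\},\qquad|\nabla u|\le CL .$$
Set
$$s=L^{-1}(\log L)^{-\gamma},\qquad t=L^{\alpha/3-1},$$
so that $(sL)^{2-2/q}=1/\log L$. We claim that, for each $x_0\in\overline\Omega$,
\begin{equation}\label{claim}
s^{1+\nu}[\nabla u]_{\nu,\Omega\cap B_{s/2}(x_0)}\le C/\log L\qquad(\nu=0,\alpha).
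\end{equation}
This gives $[\nabla u]_\nu\le CL^{1+\nu}(\log L)^{(1+\nu)\gamma-1}$, which is the required bound.

If $d(x_0)\le t$, then $u\le Ct$ in $B_s(x_0)$, and Lemma \ref{loc} gives \eqref{claim}. Otherwise, let $A_0=A(x_0)$, and let $h\in H^1_0(B_t(x_0))$ solve
$$\dv(A_0\nabla h)=-f-b\cdot\nabla u+\dv\big((A_0-A)\nabla u\big).$$
By \cite[Theorem 8.16]{GT}, $|h|\le CL(t^{2-2/q}+t^{1+\alpha})\le CL^{-\alpha/3}$. Since $u\ge0$, we have $-\ld_0u\le f$, and so $\dv(A_0\nabla(u-h))\ge0$.

After an affine change of variables with bounded distortion, $g=u-h$ is thus subharmonic in a disk $B_{c_0t}$, and $|g|\le2$. The image of $B_s(x_0)$ lies in the concentric disk $B_{s'}$, with $s'=Cs$. Let $\mathcal M(\varrho)$ be the maximum of $g$ on $\overline B_\varrho$. By Hadamard's three circles theorem,
$$\mathcal M(3s')-\mathcal M(s')\le\frac C{\log(c_0t/s')}\le\frac C{\log L}.$$
Set $k=\mathcal M(3s')$. Apply the mean value inequality on the disk of radius $2s'$ centered at a point of $\overline B_{s'}$ where $g=\mathcal M(s')$. It gives $\fint_{B_{s'}}(k-g)\le C/\log L$. Hence $\fint_{B_s(x_0)}|u-k|\le C/\log L$, and \eqref{claim} follows from the last assertion of Lemma \ref{loc}.
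\end{proof}

\begin{proof}[Proof of Proposition \ref{unif}]
Lemma \ref{crude} with $s=R=1$ bounds $\bar u$. Then apply Lemma \ref{loc} to $u$ and to $\bar u$ as in \eqref{first}, with $r^{-1}$ replaced by $r_\Omega^{-1}+(1+k)^{1/(1-n/q)}$.
\end{proof}

\section{Proofs of the optimality results}\label{secopt}

Let $V\in W^{1,q}(\Omega)$, $c\le0$ and $f\ge0$. The operator $\Delta+\nabla V\cdot\nabla+c$ is symmetric in $L^2(e^Vdx)$, with quadratic form $Q(\psi)=\int e^V(|\nabla\psi|^2-c\psi^2)$. Let $u_0$ be the corresponding solution of \eqref{eq}. Since $Q(u_0)=\int e^Vfu_0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{en}
\Big(\int e^Vf\psi\Big)^2\le Q(\psi)\,\max u_0\int e^Vf\qquad\text{for all }\psi\in H^1_0(\Omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{opt}]
Steps 1--3 treat large $K$. It is enough to achieve $\mu\|b\|_q\le K+C$, since replacing $K$ by $K-C$ changes $N$, $E_p$ and $\ell$ by bounded factors. Bounded $K$ is treated in Step 4.

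\smallskip
{\it Step 1. The coefficients.} If $q<\infty$, choose $y$ with equality in \eqref{norm}, and let $G=G_y$ and $\tau=K\mu^{-q'}$. If $q=\infty$, choose $y$ with $d(y)=1$, and let $G=(1-|x-y|)_+$ and $\tau=K$. In both cases
$$\tau G(y)=K,\qquad\mu\|\tau\nabla G\|_q\le K,\qquad G\le Cd,\qquad|\nabla G|\le C|x-y|^{\theta-1}.$$
Let $t=C_2/N$ and $t'=C_2/K\ge t$, where $C_2=C_2(n)$ is fixed below. Set
$$V=(\tau G-C_3)_+,\qquad\psi=\min\{1,(d/t'-1)_+\},\qquad f=|B_t|^{-1/q}1_{B_t(y)} .$$
Here $C_3$ is chosen so that $V=0$ on $\{d\le2t'\}$. We have $V\ge K-C$ on $B_t(y)$, and $E_p\|f\|_p$ is comparable to $E$ for all $p\ge q$.

Let $z\in\partial\Omega$ be nearest to $y$, and let $x(s)$ be the point of the segment $[z,y]$ at distance $s$ from $z$. Then $B_s(x(s))\subset\Omega$. Put $s_j=(3/4)^jd(y)$. Let $j_*$ be the first index with $s_j\le t$, and write $s_*=s_{j_*}$. Let $\hat\beta$ be the maximum of the functions
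$$\frac{n-1}{|x-y|}\,1_{\{t<|x-y|<d(y)/2\}}\qquad\text{and}\qquad\frac{j_*-j+8n}{s_j}\,1_{B_{s_j/2}(x(s_j))}\quad(0\le j<j_*).$$
We have $\hat\beta\le C(n)/t$, and we fix $C_2$ so that $\hat\beta\le N$. If $q<\infty$, summing over $j$ gives $\int\hat\beta^q\le CN^{q-n}=CK^{q-1}$. So, for every $q$, the function $\beta=\max\{|\nabla V|,\hat\beta\}$ satisfies $\mu\|\beta\|_q\le K+C$.

Let $x_*=x(s_*/2)$, $B'=B_{s_*/2}(x_*)$ and $B''=B_{s_*/8}(x_*)$. The ball $B''$ is disjoint from the support of $\hat\beta$, and $\beta=\psi=0$ in it. If $L<8/s_*$, take $c=0$; in that case $L\le CN$. Otherwise take
$$\eps=L^{-1}\ell^{-\gamma},\qquad k=\sigma\eps^{-2}\ell^{-1},\qquad c=-k1_{B_\eps(x_*)},$$
where $\sigma$ is a small constant. Then $B_\eps(x_*)\subset B''$, and $\|c\|_q\le C\sigma L^{2-n/q}\le L^{2-n/q}$.

Let $u\in H^1_0(\Omega)$ solve
\begin{equation}\label{nl}
-\Delta u-cu=\beta|\nabla u|+f .
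\end{equation}
It exists by Schaefer's fixed point theorem in $C^1(\overline\Omega)$, with the a priori bound given by Proposition \ref{unif}. The function $u$ solves \eqref{eq} with $b=\beta\nabla u/|\nabla u|$, where we set $b=0$ at critical points. Equation \eqref{nl} satisfies the comparison principle, because the difference of a subsolution and a supersolution satisfies a linear inequality with drift bounded by $\beta$.

\smallskip
{\it Step 2. The solution is large close to the boundary.} Let $X=\max u$. The function $u_0$ is a subsolution of \eqref{nl}, and $Q(\psi)=\int|\nabla\psi|^2\le CK$. So \eqref{en} gives
$$X\ge\max u_0\ge c_0K^{-1}N^{-n/q'}e^K=c_0E .$$
The maximum of $u$ is attained in $\overline B_t(y)$, and $t^{1-n/q}\|\beta\|_{L^q(B_{4t}(y))}\le C$. By Harnack's inequality, $u\ge c_0X$ in $\overline B_t(y)$. The function $1-2|x-y|/d(y)$ is a subsolution in $\{t<|x-y|<d(y)/2\}$. Hence $u\ge c_0X$ in $B_{s_0/8}(x(s_0))$, where here $s_0=d(y)$.

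Suppose now that $u\ge X_j$ in $B_{s_j/8}(x(s_j))$, for some $j<j_*$. With $\varrho=|x-x(s_j)|/s_j$, the function
$$X_j\big(1-e^{-(j_*-j)(1/2-\varrho)}\big)$$
is a subsolution for $1/8<\varrho<1/2$, by the choice of $\hat\beta$. The ball $B_{s_{j+1}/8}(x(s_{j+1}))$ lies in $\{\varrho<3/8\}$. So we can take $X_{j+1}=(1-e^{-(j_*-j)/8})X_j$. Since $\prod_{i\ge1}(1-e^{-i/8})>0$, we conclude that
\begin{equation}\label{near}
u\ge X_*:=c_0X\qquad\text{in }B_{s_*/8}(x(s_*)).
\end{equation}

\smallskip
{\it Step 3. The gradient.} The ball in \eqref{near} contains a fixed portion of $\partial B'$. The harmonic measure of this portion is at least $c_0$ in $B''$. In $B'$ we have $-\Delta\min\{u,X_*\}\ge cX_*$. The Green potential of $|c|$ in $B'$ is at most $Ck\eps^2\ell=C\sigma$. For small $\sigma$ it follows that $u\ge c_0X$ in $B''$.

As $u$ is superharmonic in $B'\setminus B''$ and $z\in\partial B'$, a radial barrier gives
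$$|\nabla u(z)|\ge c_0X/s_*\ge c_0NX .$$
Let $s=2X/|\nabla u(z)|\le C/N$. If $s\le d(y)$, then
$$X\ge u(x(s))\ge s|\nabla u(z)|-s^{1+\alpha}[\nabla u]_\alpha,$$
and so $[\nabla u]_\alpha\ge c_0N^{1+\alpha}X$. If $s>d(y)$, then $N\le C$, and the same bound holds because $\nabla u$ vanishes somewhere.

Finally, if $c\not\equiv0$, then $\Delta u=ku\ge c_0kX$ in $B_\eps(x_*)$. Apply the divergence theorem to $\nabla u-\nabla u(x_*)$ in this ball. For $\nu=0,\alpha$ it gives
$$[\nabla u]_\nu\ge c_0k\eps^{1-\nu}X\ge c_0L^{1+\nu}\ell^{(1+\nu)\gamma-1}X .$$
Since $X\ge c_0E$, all the lower bounds follow.

\smallskip
{\it Step 4. Bounded $K$.} Take $b=0$, $f=|\Omega|^{-1/q}$, a point $y$ with $d(y)=1$, and $s_*=1$. Define $B'$, $B''$ and $c$ as above. Then $N$, $E_p$ and $X$ are all comparable to $1$. Comparison with the torsion function of $B_{1/4}(y)$ gives \eqref{near}, and Step 3 applies unchanged.
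\end{proof}

\begin{proof}[Proof of Corollary \ref{eig}]
The lower bound follows from \eqref{e0} with $p=\infty$, applied to the first eigenfunction. For the upper bound, take $\ld=\Delta$ if $K$ is bounded. Otherwise take $\ld=\Delta+\nabla V\cdot\nabla$, with $V$ and $\psi$ as in Step 1 above. Then $\lambda_1\le Q(\psi)/\int e^V\psi^2\le CKN^ne^{-K}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdd}(ii)]
Both domains have inradius $1$. In the shell, use \eqref{en} with $V=Kd$ and $\psi=\min\{1,Kd\}$. The integrals $\int e^V$ and $\int e^V\psi$ are comparable to $e^K/K$, and $Q(\psi)\le CK$. This gives the claim.

In the ellipse, use polar coordinates $(t,\vartheta)$ and let $\eps=K^{-1/3}$. Choose smooth $\pi$-periodic functions $\Psi$ and $\chi$ of $\vartheta$ such that
\begin{gather*}
|\Psi|\le C,\qquad-C\le\Psi'\le C/\eps,\qquad\Psi'\ge1/\eps\ \text{ for }|\vartheta|\le2\eps,\\
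\chi=1\ \text{ for }|\vartheta|\le\eps,\qquad\chi=0\ \text{ for }2\eps\le|\vartheta|\le\pi/2,\qquad\chi\ge0,\qquad|\chi^{(i)}|\le C\eps^{-i}\ \ (i\le2).
\end{gather*}
Let $\phi(t)$ be a cutoff that vanishes for $t\le1/2$ and equals $1$ for $t\ge1$. Set
$$\psi=\phi(2t)\Psi(\vartheta),\qquad A=\begin{pmatrix}1&\psi\\-\psi&1\end{pmatrix},\qquad w=kt-2\log t+\frac\sigma\eps\phi(t)\chi(\vartheta).$$
Here $k=K-C_4$, where $C_4$ is a constant with $-\psi_\vartheta/t\le C_4$. Since $\psi_tw_\vartheta\equiv0$,
$$I:=e^{-w}\dv(A\nabla e^w)=\Delta w+|\nabla w|^2-t^{-1}\psi_\vartheta w_t .$$

We claim that $I\le K|\nabla w|$ for $t\ge4/k$. Let $Z=\{t\ge1/2,\ |\vartheta|\le2\eps\bmod\pi\}$. Outside $Z$ we have $|\nabla w|=w_t=k-2/t$, and
$$I\le kw_t-\frac kt+\frac4{t^2}+C_4w_t\le Kw_t .$$
In $Z$, since $K\eps^3=1$, we have $\Delta w\le CK$, $w_t\ge K/2$ and $|\nabla w|\le K+C(1+\sigma/\eps)$. Hence
$$I-K|\nabla w|\le CK(1+\sigma/\eps)-\frac K{4\eps}\le0,$$
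provided $\sigma$ is a small constant and $K$ is large. This proves the claim.

Let $v=e^w$ for $t\ge4/k$, and $v=e^4k^4t^2/256$ for $t\le4/k$. Then $v$ is $C^1$, and $\ld_0v\le K^4$ for the drift $b=-K\nabla v/|\nabla v|$. On $\partial\Omega$ we have $1+c_0\sin^2\vartheta\le t\le2$. Therefore $w\ge K-C+\min\{\sigma/\eps,c_0K\eps^2\}$ there. By comparison,
$$u(0)\ge K^{-4}\min_{\partial\Omega}v\ge e^{K+c_0K^{1/3}}.\qedhere$$
\end{proof}

\begin{proof}[Proof of the claim in Remark \ref{remH}]
We smooth the example of Meyers \cite{Me}. Let $\Lambda>1$, $t=|x|$ and $e=x/t$. In $B_1$ take
$$A=\Lambda e\otimes e+g(t/\eps)(I-e\otimes e),$$
where $g$ is smooth and decreases from $\Lambda$ on $[0,1]$ to $1$ on $[2,\infty)$. Then $H$ is comparable to $1/\eps$. The function $v=\eps\phi(t/\eps)x_1/t$ solves $\dv(A\nabla v)=0$ if
$$\Lambda t^{3-n}(t^{n-1}\phi')'=(n-1)g\phi,\qquad\phi(t)=t\ \text{ on }[0,1].$$
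For $t\ge2$, $\phi$ is a combination of $t^\kappa$ and $t^{2-n-\kappa}$, where $\kappa>0$ and $\kappa(\kappa+n-2)=(n-1)/\Lambda$. Let $\eta\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. Then $u=\eps^{\kappa-1}\eta v$ solves \eqref{eq} with no lower order terms and with $\|f\|_\infty\le C$. On the other hand, $|\nabla u(0)|=\eps^{\kappa-1}\ge c_0H^{1-\kappa}$. Finally, $\kappa\to0$ as $\Lambda\to\infty$.
\end{proof}

\section{Appendix}

The leading behavior of $G$ at its pole goes back to Kichenassamy and V\'eron \cite{KV}. We need a rate, uniformly in $y$, and so we give a proof.

\begin{proof}[Proof of Lemma \ref{G}]
(i) The exponent $\sigma>0$ may decrease from line to line. The functions $g=G(y)-G$ and $h=|x-y|^\theta$ are $q$-harmonic in $\Omega\setminus\{y\}$ and vanish at $y$. Since $B_{d_0}(y)\subset\Omega$, we have $c_0\le G(y)\le C$. The comparison principle then gives $c_0h\le g\le Ch$. By interior regularity for the $q$-Laplacian \cite{To}, the functions $g_t(x)=t^{-\theta}g(y+tx)$, for $t\le d_0/8$, are bounded in $C^{1,\sigma}(\{1/8\le|x|\le4\})$.

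Let $\kappa^-_t$ and $\kappa^+_t$ be the infimum and supremum of $g/h$ in $B_t(y)\setminus\{y\}$. By comparison, they are attained on $\partial B_t(y)$. The functions $g-\kappa_t^-h$ and $\kappa_t^+h-g$ are nonnegative in $B_t(y)$. Each solves a linear equation in divergence form, whose matrix is the average of the Jacobian of $\zeta\mapsto|\zeta|^{q-2}\zeta$ over the segment from $\nabla g$ to $\kappa_t^\mp\nabla h$. Its eigenvalues are comparable to $(|\nabla g|+|\nabla h|)^{q-2}$. So the equation is uniformly elliptic in $B_t(y)\setminus B_{t/4}(y)$. Harnack's inequality on $\partial B_{t/2}(y)$ gives
$$\kappa^+_{t/2}-\kappa^-_t\le C(\kappa^-_{t/2}-\kappa^-_t),\qquad\kappa^+_t-\kappa^-_{t/2}\le C(\kappa^+_t-\kappa^+_{t/2}).$$
Adding these inequalities shows that $\kappa_t^+-\kappa_t^-$ decreases by a fixed factor when $t$ is halved. Hence there is $\kappa\in[c_0,C]$ such that $|g_t-\kappa|x|^\theta|\le Ct^\sigma$ for $1/8\le|x|\le4$.

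By interpolation, such a bound also holds in $C^1$. Thus $|\nabla g_t|\ge c_0$ for small $t$, and Schauder theory bounds $g_t$ in $C^3(\{1/2\le|x|\le2\})$. A second interpolation gives $\|g_t-\kappa|x|^\theta\|_{C^2}\le Ct^\sigma$ on this annulus. Since $\nabla h\wedge\nabla|\nabla h|=0$, assertion (i) follows.

(ii) By \cite[Theorem 1]{Li}, a bounded $q$-harmonic function in a $C^{1,\bar\alpha}$ domain, with $C^{1,\bar\alpha}$ boundary values, is $C^{1,\sigma}$ up to the boundary, with a bound that depends only on these data. By (i), this applies to $G$ in $\Omega\setminus\overline B_{s_0/2}(y)$. So $\mathcal V=a^{(q-2)/2}\nabla G$ is bounded in $C^\sigma$ there.

By \cite[Theorem 1.1]{Sa}, $\mathcal V\in H^1_{loc}(\Omega\setminus\{y\})$, and
$$\int_{B_t}|D\mathcal V|^2\le Ct^{-2}\int_{B_{2t}}|\mathcal V-\zeta|^2$$
for every $\zeta\in\R^n$ and all concentric balls with $B_{2t}\Subset\Omega\setminus\{y\}$. For $x\in\Omega'$ and $t=c_0d(x)$, we obtain $\fint_{B_t(x)}|D\mathcal V|^2\le Cd(x)^{2\sigma-2}$. Summing over a Whitney covering gives
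$$\int_{\Omega'}d^{1-\sigma}|D\mathcal V|^2\le C\int_\Omega d^{\sigma-1}\le C .$$
Since $|\mathcal V|=a^{q/2}$, the first integral in (ii) is bounded. The second is bounded by the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
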